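\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setenumerate{label=(\roman*)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CAR}{\mathfrak{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sea}{\mathfrak{n}}
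\renewcommand{\epsilon}{\varepsilon}

\title{Bulk-edge correspondence for interacting\\ Dirac-Landau fermions at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study massive Dirac fermions in the plane, with a magnetic field, the entire Dirac sea, and a smeared interaction of Hubbard or Gross-Neveu type. For every strength of the interaction, the bulk ground state has the same charge as the free sea, and the gap above it is at least the bare mass. We then confine the fermions to a disc with the infinite mass boundary condition, and allow further interactions at the edge. The edge conductance equals the bulk Hall index, up to a finite size error and an error exponentially small in the inverse temperature. Here the edge current is averaged over a window of magnetic fields, which may shrink to a point as the disc grows and the temperature vanishes. We assume neither weak coupling, nor a many-body gap, nor locality of the equilibrium states. The main tool is a Lee-Yang theorem, which we apply to unbounded one-particle operators with boundary conditions.
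\end{abstract}

\section{Introduction, setting and main results}

For independent particles, bulk-edge correspondence follows from a thermodynamic identity between the edge current and the magnetic derivative of the bulk pressure \cite{CMT}. Cornean, Moscolari and S\o rensen \cite{CMS} proved this identity for Dirac-Landau operators with the infinite mass boundary condition. Combining it with a St\v reda formula, they obtained the quantization of the edge conductance.

The physical interest of this quantization lies in its insensitivity to the interaction between electrons, which is not small. Most rigorous results either treat weak coupling or assume a many-body gap. In this paper we prove the gap, the St\v reda formula and a bulk-edge correspondence for a continuum Dirac model at \emph{every} coupling strength. In particular, a massive Dirac cone never leaves its Hall phase under these interactions, and no intermediate phase separates the two signs of the mass.

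The proof rests on one inequality: after multiplication by $\sigma_3$, the magnetic Dirac operator has a real part whose sign is that of the mass. This inequality leads to a Lee-Yang theorem. The infinite mass boundary condition preserves it for one sign of the mass and violates it for the other, and edge states appear exactly in the second case.

\medskip

The remainder of this section contains the model and the results. Section \ref{sec:LY} deals with finitely many modes, and Section \ref{sec:est} collects trace estimates and a decoupling lemma. Theorems \ref{thm:gap} and \ref{thm:edge} are proved in Sections \ref{sec:gap} and \ref{sec:edge}.

\subsection{The setting}

Let $A(x)=\frac12(-x_2,x_1)$ and $\sigma=(\sigma_1,\sigma_2)$, where the $\sigma_j$ are the Pauli matrices. Let $V$ be a real smooth potential, bounded together with all its derivatives, and not necessarily periodic. The bulk operator in $L^2(\R^2,\C^2)$ is
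\[
h_b=(-\iu\nabla-bA)\cdot\sigma+m\sigma_3+V,\qquad b,m\in\R,\qquad \delta:=|m|-\|V\|_\infty>0 .
\]
Let $\Lambda_L=\{|x|<L\}$ with $L\geq4$, and let $\mathbf t$ be the counterclockwise unit tangent of its boundary. We denote by $h^\pm_{b,L}$ the same differential expression on the domain
\[
\{\psi\in H^1(\Lambda_L,\C^2)\mid (\sigma\cdot\mathbf t)\psi=\pm\psi\ \text{ on }\partial\Lambda_L\}.
\]
Both operators are self-adjoint with compact resolvent \cite{BFSV}. The edge operator is $h^+_{b,L}$, which carries the boundary condition of \cite{CMS}, while $h^-_{b,L}$ is auxiliary. Since $\sigma_3\,\sigma\cdot(-\iu\nabla)=\sigma_2\partial_1-\sigma_1\partial_2$, integration by parts gives
\begin{equation}\label{eq:parts}
\Re\langle\sigma_3\psi,h^\pm_{b,L}\psi\rangle=\langle\psi,(m+V\sigma_3)\psi\rangle\pm\frac12\int_{\partial\Lambda_L}|\psi|^2 .
\end{equation}
For $h_b$ the same identity holds without the boundary term.

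\medskip

Given a separable Hilbert space $\h$, let $\CAR(\h)$ be its CAR algebra, and put $n(g)=a^*(g)a(g)$. A self-adjoint operator $h$ in $\h$ determines the particle-hole Fock representation whose vacuum is the Dirac sea $1_{(-\infty,0]}(h)$. In this representation, $H_0\geq0$ is the second quantization of $|h|$, and the charge $Q$ is the number of particles minus the number of holes.

As in \cite{GNRS}, we smear the fields in the interaction and leave the one-particle operator untouched. Fix a normalized $g\in C_0^\infty(\{|x|<1\})$, with magnetic translates $g_x(y)=\e^{\iu bA(x)\cdot y}g(y-x)$. Define
\[
n_1(x)=n\big((g_x,0)\big),\quad n_2(x)=n\big((0,g_x)\big),\qquad s_1=1-2n_1,\quad s_2=2n_2-1 .
\]
For a disc or a square $X$, the interaction in $X$ is
\begin{equation}\label{eq:W}
W_X=-\sum_{\alpha,\alpha'=1}^2\int_X\int_X J_{\alpha\alpha'}(x-y)\,s_\alpha(x)s_{\alpha'}(y)\dd x\dd y,\qquad W_L:=W_{\Lambda_{L-3}} .
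\end{equation}
The functions $J_{\alpha\alpha'}(x)=J_{\alpha'\alpha}(-x)\geq0$ are continuous and compactly supported. \emph{Their size is arbitrary.} If $J_{11}=J_{22}=0$, then \eqref{eq:W} is the Hubbard repulsion $8\iint J_{12}\,(n_1-\frac12)(n_2-\frac12)$. This is a smeared form of the only contact interaction which the Pauli principle allows for a two-component field. If all four functions equal $J$, we obtain the Gross-Neveu interaction $-4\iint J\,(n_1-n_2)(n_1-n_2)$.

\subsection{Main results}

Our first result is best stated abstractly. Let $\Theta$ be a self-adjoint unitary in $\h$. For a unit vector $u$ with $\Theta u=\theta u$, $\theta=\pm1$, put $s(u)=\theta(1-2n(u))$. We call $W\in\CAR(\h)$ \emph{admissible} if it is a norm limit of finite sums
\begin{equation}\label{eq:adm}
-\sum_{j,k}J_{jk}\,s(u_j)s(u_k),\qquad J_{jk}=J_{kj}\geq0 .
\end{equation}
The eigenvectors $u_j$ of $\Theta$ need not be orthogonal.

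\begin{theorem}\label{thm:gap}
Let $h$ be self-adjoint, and assume that for some $\delta>0$
\begin{equation}\label{eq:accr}
\Re\langle\Theta\psi,h\psi\rangle\geq\delta\|\psi\|^2,\qquad\psi\in D(h).
\end{equation}
Let $W$ be admissible. Then $E=\inf\operatorname{spec}H$ is a simple eigenvalue of $H=H_0+W$. Its eigenvector $\Psi$ satisfies $Q\Psi=0$, and
\[
H-E\geq\delta|Q|,\qquad H-E\geq2\delta\quad\text{on }\ker Q\cap\Psi^\perp .
\]
\end{theorem}

The constants are optimal, as the case $h=\delta\Theta$, $W=0$ shows. The interaction \eqref{eq:W} is admissible for both $\Theta=\sigma_3$ and $\Theta=-\sigma_3$. Hence the theorem covers the two sides of the Hall transition at $m=0$.

\begin{corollary}\label{cor:bulk}
For all $b$, $L$ and $J$, Theorem \ref{thm:gap} applies to $W_L$ and $h=h_b$, and also to $W_L$ and $h=h^{\sgn m}_{b,L}$. Every weak-$*$ limit point $\omega$ of these ground states as $L\to\infty$ is a gapped ground state of the infinite system:
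\[
\lim_{L\to\infty}\omega\big(O^*[H_0+W_L,O]\big)\geq\delta\big(\omega(O^*O)-|\omega(O)|^2\big)
\]
for every polynomial $O$ in fields with test functions in $C_0^\infty(\R^2,\C^2)$.
\end{corollary}

We now turn to the edge. In the Fock representation of $h^+_{b,L}$ let
\[
H_L=H_0+W_L+Y_L,\qquad \|Y_L\|\leq C_0L .
\]
Here $Y_L$ is any self-adjoint, charge conserving element of the CAR algebra which is norm continuous in $b$. It describes impurities and interactions near the edge, of any sign and strength.

To compare different magnetic fields, we must count the particles in the sea. Label the eigenvalues $\lambda_j$, $j\in\Z$, of $h^+_{b,L}$ in non-decreasing order, continuously in $(b,m,V)$. Fix the labels by requiring $\lambda_0<0<\lambda_1$ when $m>\|V\|_\infty$, which is possible by \eqref{eq:parts}. The particle number and the pressure are
\[
N_L=Q+\sea_L,\quad \sea_L=\max\{j\mid\lambda_j\leq0\},\qquad
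P_L(b,T,\mu)=\frac{T}{|\Lambda_L|}\log\Tr\e^{-(H_L-\mu N_L)/T}.
\]
At $T=0$ we take the limit. We write $P^0_L$ for the pressure with $W_L=Y_L=0$. The edge current, averaged over the fields $b\in[b_1,b_2]$, is
\begin{equation}\label{eq:current}
I_L(T,\mu)=\frac{P_L(b_2,T,\mu)-P_L(b_1,T,\mu)}{b_2-b_1},
\end{equation}
and the bulk Hall index is $\nu=(1-\sgn m)/2$. Both names are explained in Section \ref{sec:physics}. Finally, $\Phi_T(h,W)$ denotes the change of free energy caused by adding $W$ to the free gas with one-particle operator $h$; see Section \ref{sec:Phi}.

\begin{theorem}\label{thm:edge}
Let the interaction \eqref{eq:W} have any strength, and fix $b_0,\epsilon>0$.
\begin{enumerate}
\item If $V$ is $\Z^2$-periodic and $T>0$, then for all $b,\mu\in\R$ the limits
\[
\lim_{L\to\infty}\big(P_L-P_L^0\big)(b,T,\mu)=-\lim_{L\to\infty}\frac{\Phi_T(h_b-\mu,W_L)}{|\Lambda_L|}=:p(b,T,\mu)
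\]
exist and are equal. The bulk function $p$ is real analytic in $\mu\in(-\delta,\delta)$.

\item Let $|\mu|<\delta$ and $0<c<\delta-|\mu|$. There is a constant $C$ such that for all $L$, $|b|\leq b_0$ and $0\leq T\leq c$,
\begin{equation}\label{eq:streda}
\Big|P_L(b,T,\mu)-P_L(b,T,0)-\frac{\nu b\mu}{2\pi}\Big|\leq C\big(L^{\epsilon-1}+\e^{-c/T}\big).
\end{equation}
Consequently, for $-b_0\leq b_1<b_2\leq b_0$,
\begin{equation}\label{eq:BEC}
\Big|I_L(T,\mu)-I_L(T,0)-\frac{\nu}{2\pi}\,\mu\Big|\leq2C\,\frac{L^{\epsilon-1}+\e^{-c/T}}{b_2-b_1}.
\end{equation}

\item Let $|\mu|<\delta$. There is a constant $C$ such that, for $|b|\leq b_0$, every value $N$ of $N_L$ on the ground state space of $H_L-\mu N_L$ obeys
\[
\Big|N-\nu\,\frac{b|\Lambda_L|}{2\pi}\Big|\leq CL^{1+\epsilon}.
\]
If $\nu=1$, then every subinterval of $[-b_0,b_0]$ longer than $4CL^{\epsilon-1}$ contains a field at which there are ground states with different particle numbers.
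\end{enumerate}
\end{theorem}

\begin{remark}
For $\nu=0$ and $Y_L=0$, Corollary \ref{cor:bulk} shows that $H_L-\mu N_L$ has a gap of at least $\delta-|\mu|$ for all $b$ and $L$. For $\nu=1$ the bulk is equally well gapped, but by (iii) no choice of $Y_L$ keeps a large disc gapped on an interval of fields.
\end{remark}

\subsection{Edge current and Hall index}\label{sec:physics}

The current density is the response of the Hamiltonian to the vector potential, including the response of the phases in $g_x$. Let $j(r)$ be the angular average of its azimuthal component. Since $A$ is azimuthal and has length $r/2$, the Feynman-Hellmann rule formally gives
\[
\partial_bP_L=\frac1{\pi L^2}\int_0^L\frac r2\,j(r)\,2\pi r\dd r=\int_0^L\Big(\frac rL\Big)^2j(r)\dd r .
\]
This is the current through a radius, with a cut-off which equals one at the edge and zero deep in the bulk. The edge current of \cite{CMT,CMS} has a cut-off of the same kind. We take the average \eqref{eq:current} of $\partial_bP_L$ as our definition. We have omitted the divergent energy of the free sea. It does not depend on $T$, $\mu$ or the interaction, so it cancels in every statement of Theorem \ref{thm:edge}.

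Part (i) thus says that the interaction changes the averaged edge current and the averaged bulk magnetization by the same amount, at every positive temperature. Part (ii) says that the edge conductance is $\nu/2\pi$.

To interpret $\nu$, let $V=0$. The Landau levels are $\pm(m^2+2k|b|)^{1/2}$, $k\geq1$, and $m\sgn b$. Each has density $|b|/2\pi$. Counted from half filling, the sea therefore has density $-\sgn(m)\,b/4\pi$. By Corollary \ref{cor:bulk} the interaction adds no charge, so the St\v reda slope is $-\sgn(m)/4\pi$ at all couplings. This is a non-perturbative analogue of the Coleman-Hill theorem \cite{CH}. The boundary condition models a positive mass outside the disc, and $\nu/2\pi$ is the difference between the inner and the outer slope.

\subsection{Comparison with previous results}

Quantization of the many-body Hall conductance under a gap assumption is due to Hastings and Michalakis \cite{HM}. For weakly interacting lattice fermions, the gap is established in \cite{Hastings,DRS}, the bulk conductance in \cite{GMP}, the edge conductance in \cite{AMP}, and gap labelling at arbitrary flux in \cite{MMMTW}. Lampart, Moscolari, Teufel and Wessel \cite{LMTW} prove the equality of edge current and magnetization for interacting lattice fermions. Their result holds at fixed $b$, but assumes local indistinguishability of the Gibbs state, which is known at high temperature. They leave open the quantization in the low temperature limit.

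The method closest to ours is the fermionic Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi \cite{RMZT}. It extends \cite{Asano,SF} and covers repulsive Hubbard models on bipartite graphs in a staggered field. Coupling independent gaps were derived from Lee-Yang theorems for spin systems in \cite{RT,BGLW}, and the use of superharmonicity for this purpose goes back to \cite{PL,GRS}. Section \ref{sec:LY} is a version of these results, and we do not claim its ideas as new. We include short proofs because we need non-orthogonal modes and sharp bounds in each charge sector. The role of the inequality \eqref{eq:accr} is familiar from Vafa and Witten \cite{VW}.

What is new here is the gap for an unbounded operator with a Dirac sea and a boundary, and the resulting bulk-edge correspondence at all couplings. The continuum matters for the topological content. A lattice model satisfying \eqref{eq:accr} with an on-site $\Theta$ can be deformed to an atomic insulator, and so has no Hall conductance. For a single Dirac cone, the two signs of $\Theta$ give Hall indices which differ by one.

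\subsection{Open questions}

Our results have three limitations.
\begin{enumerate}
\item The current in \eqref{eq:BEC} is averaged over $b$. At $T=0$ a window of length $L^{-1+2\epsilon}$ suffices, but we do not prove a statement at fixed $b$.
\item The interaction is smeared and obeys a sign condition. Coulomb repulsion between total densities is not covered.
\item The quantization is proved only in the mass gap. The higher Landau gaps, and a gap generated by the interaction at $m=0$, remain open at strong coupling.
\end{enumerate}

\section{The Lee-Yang property for finitely many modes}\label{sec:LY}

In this section $\dim\h<\infty$, the interaction $W$ is a finite sum \eqref{eq:adm}, and we use the ordinary Fock space. Let $d_-=\dim\ker(\Theta+1)$ and
\[
\NN=\dG(\Theta)+d_- .
\]
This operator counts the occupied modes with $\Theta=1$ and the empty modes with $\Theta=-1$. Its kernel is spanned by one vector $\Psi_\Theta$. The projections $e_j=(1-s(u_j))/2$ annihilate $\Psi_\Theta$.

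\subsection{Absence of zeros}

Let $\mathcal U$ be the open convex set of matrices $h$, not necessarily self-adjoint, for which $\Theta h+h^*\Theta>0$.

\begin{proposition}\label{prop:LY}
For all $h\in\mathcal U$ and $\beta>0$ we have $\Tr\e^{-\beta(\dG(h)+W)}\neq0$.
\end{proposition}

\begin{proof}
Fix $n\geq1$ and $\tau=\beta/n$, and write $z^{e}=1-e+ze$ for a projection $e$. With a fixed order of the pairs $(j,k)$, consider
\[
F(z)=\Tr\prod_{l=1}^n\Big(\e^{-\tau\dG(h)}\prod_{(j,k)}z_{ljk}^{e_j}\,z_{ljk}^{e_k}\Big).
\]
This polynomial has degree at most two in each variable.

Suppose first that all variables satisfy $0<|z|\leq1$. If $\Theta u_j=\theta_ju_j$, then $z^{e_j}$ is a non-zero multiple of the multiplicative second quantization of
\[
1+(z^{\theta_j}-1)|u_j\rangle\langle u_j| .
\]
This invertible matrix does not increase the form $\langle\psi,\Theta\psi\rangle$. The matrix $\e^{-\tau h}$ strictly decreases it for $\psi\neq0$, because $h\in\mathcal U$. Hence $F(z)$ is a non-zero multiple of $\det(1+M)$, where $\langle M\psi,\Theta M\psi\rangle<\langle\psi,\Theta\psi\rangle$ for all $\psi\neq0$. Such an $M$ cannot have the eigenvalue $-1$, so $F(z)\neq0$.

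Next we include the value $z=0$. Let one variable run over the unit circle while the others equal $1$. The winding number of $F$ is constant on $\mathcal U$. It vanishes for $h=t\Theta$ with $t$ large, since then $\e^{-\beta td_-}F\to1$. Now fill in the punctures one variable at a time. At each step the other variables range over a connected set, on which the winding number is still zero, and the argument principle applies. Thus $F$ has no zero in the closed polydisc.

A polynomial of degree at most two without zeros in the closed disc has the form $q(z)=q(0)(1-wz)(1-w'z)$ with $|w|,|w'|<1$. Then $q(1)/q(-1)$ is a product of two numbers with positive real part, and hence
\[
q(1)+tq(-1)\neq0\qquad\text{for all }t\geq0 .
\]
Apply this to each variable in turn, with $t=\tau J_{jk}$. Since $(-1)^{e_j}=s(u_j)$, we obtain
\[
\Tr\Big(\e^{-\tau\dG(h)}\prod_{(j,k)}\big(1+\tau J_{jk}s(u_j)s(u_k)\big)\Big)^n\neq0 .
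\]
As $n\to\infty$, this converges to $\Tr\e^{-\beta(\dG(h)+W)}$ locally uniformly on $\mathcal U$. The limit is positive at $h=\Theta$, so by Hurwitz's theorem it has no zeros.
\end{proof}

\subsection{The gap}

\begin{proposition}\label{prop:finite}
Theorem \ref{thm:gap} holds for finite sums \eqref{eq:adm} when $\dim\h<\infty$.
\end{proposition}

\begin{proof}
The segment from $h$ to $\Theta$ consists of invertible matrices, so $h$ has $d_-$ negative eigenvalues. Thus $Q=\dG(1)-d_-$. It follows that $\NN\geq|Q|$, and that $\NN\geq2$ on $\ker Q\cap\Psi_\Theta^\perp$. For $\Re\zeta>0$ put
\[
H(\zeta)=\dG(h-\delta\Theta)+W+\zeta\NN,\qquad E(\zeta)=\min\Re\operatorname{spec}H(\zeta).
\]
Then $H(\delta)$ equals $H$ up to a constant. The constants $C$ in this proof may depend on the system, but not on $\zeta$. We have $|E(\zeta)|\leq C$. The lower bound comes from the numerical range. For large $|\zeta|$, the upper bound comes from perturbing the isolated eigenvalue $0$ of the normal matrix $\zeta\NN$.

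We claim that $E$ is harmonic. Since $h+(\zeta-\delta)\Theta\in\mathcal U$, Proposition \ref{prop:LY} shows that
\[
f_n(\zeta)=-n^{-1}\log\Tr\e^{-nH(\zeta)}
\]
is holomorphic; we choose the branch which is real for $\zeta>0$. The real parts are uniformly bounded below, and $f_n$ converges on the positive axis. By the theorems of Montel and Vitali, $f_n$ converges to a holomorphic $f$. For any matrix $M$, the number $\limsup|\Tr M^n|^{1/n}$ is its spectral radius, as one sees from the poles of $\Tr(1-wM)^{-1}$. Hence $E=\Re f$.

For $q\neq0$, let $E_q(\zeta)$ be the least real part of an eigenvalue in the sector $Q=q$. Let $E_*(\zeta)$ be the sum of the two least real parts in the sector $Q=0$, counted with multiplicity. We ignore sectors which are too small for these definitions. Then $-E_q$ is the logarithm of the spectral radius of $\e^{-H(\zeta)}$ on its sector, and $-E_*$ is that of the second exterior power on the neutral sector. Both are subharmonic by Vesentini's theorem \cite{Ransford}. Therefore $E_q-E$ and $E_*-2E$ are non-negative and superharmonic. The numerical range gives
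\[
E_q-E\geq|q|\Re\zeta-C,\qquad E_*-2E\geq2\Re\zeta-C .
\]
The superharmonic functions $E_q-E-|q|\Re\zeta$ and $E_*-2E-2\Re\zeta$ are thus bounded below, and have non-negative lower limits on the imaginary axis. By the Phragm\'en-Lindel\"of principle they are non-negative. At $\zeta=\delta$, the first bound gives $H-E\geq\delta|Q|$, so that ground states are neutral. The second then gives simplicity and the neutral gap $2\delta$.
\end{proof}

\section{Trace estimates and decoupling}\label{sec:est}

All constants in this section are uniform in $L$ and in $|b|\leq b_0$. We denote Schatten norms by $\|\cdot\|_p$.

\subsection{One-particle estimates}

The next lemma does not use $\delta>0$. It is uniform for $m$ in a bounded set, and under the replacement of $V$ by $tV$, $0\leq t\leq1$.

\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item Let $h$ be one of $h_b$, $h^\pm_{b,L}$, and let $B$ be a unit disc. Then $\|1_B(h-\iu)^{-4}\|_1\leq C$. In particular, $\Tr(1+(h^\pm_{b,L})^2)^{-2}\leq CL^2$.
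\item If $f\in C_0^\infty(\R)$ and $S$ is a bounded matrix-valued function on $\R^2$, then
\[
\Tr\big(Sf(h^\pm_{b,L})\big)=\Tr\big(1_{\Lambda_L}Sf(h_b)\big)+\mathcal O(L).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near any given disc, a gauge transformation with a linear phase makes all coefficients and their derivatives uniformly bounded. It also preserves the boundary conditions.

(i) Under either boundary condition, integration by parts gives
\[
\|\sigma\cdot\nabla\psi\|^2=\|\nabla\psi\|^2+\frac1{2L}\int_{\partial\Lambda_L}|\psi|^2 .
\]
Smooth scalar cut-offs preserve the domain. Hence, in the local gauge, $1_BG$ with $G=(h-\iu)^{-1}$ is uniformly bounded into $H^1(B\cap\Lambda_L)$, or into $H^1(B)$ in the bulk. The embedding of this space in $L^2$ has singular values $\mathcal O(j^{-1/2})$. To see this, cut the convex set into $\mathcal O(j)$ convex pieces of diameter $j^{-1/2}$ and use Poincar\'e's inequality on each. Thus $\|1_BG\|_4\leq C$. If $\chi$ is a smooth cut-off equal to $1$ on $B$, then
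\[
1_BG^k=1_BG\,\big(\chi G^{k-1}+[h,\chi]G^{k-1}G\big).
\]
H\"older's inequality and induction give $\|1_BG^k\|_{4/k}\leq C$ for $k\leq4$.

(ii) By (i), the points within distance $2$ of the boundary contribute $\mathcal O(L)$ to both traces. Let $x$ have distance $d\geq2$ from the boundary, and let $B$ be the unit disc around $x$. The Dirac equation has propagation speed one, so the two unitary groups agree on $L^2(B,\C^2)$ for $|t|<d-1$. Fourier inversion gives
\[
\big\|1_B\big(f(h^\pm_{b,L})-f(h_b)\big)1_B\big\|\leq C_f\,d^{-2}.
\]
The same holds for each function $\lambda^kf(\lambda)$. By interior elliptic regularity in both variables, the two kernels differ by $\mathcal O(d^{-2})$ at $(x,x)$. The integral of this bound is $\mathcal O(L)$.
\end{proof}

\begin{lemma}\label{lem:count}
For every $\delta'<\delta$, the operator $h^+_{b,L}$ has $\mathcal O(L)$ eigenvalues in $[-\delta',\delta']$. Moreover,
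\[
\sea_L=\nu\,\frac{b|\Lambda_L|}{2\pi}+\mathcal O(L).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:parts}, $h_b$ has no spectrum in $(-\delta,\delta)$, so the first claim follows from Lemma \ref{lem:trace}(ii). If $m>0$, then $\sea_L=0$. Let $m<0$. Choose an even $\varphi\in C_0^\infty(-\delta,\delta)$ with integral one, and set
\[
\sea_\varphi=\sum_{j\in\Z}\Big(\int_{\lambda_j}^\infty\varphi-1_{\{j\leq0\}}\Big).
\]
The sum is finite, and $\sea_\varphi=\sea_L+\mathcal O(L)$ by the first claim. Along a linear path $h(t)$ of bounded perturbations, its derivative is $-\Tr\big(h'(t)\varphi(h(t))\big)$.

Start from mass $|m|$ and $V=0$, where $\sea_\varphi=0$, and lower the mass to $m$. At mass $t$, the square of the bulk operator is $(-\iu\nabla-bA)^2-b\sigma_3+t^2$. Since $\varphi$ is even, all Landau levels except the lowest cancel between the two components, and
\[
\operatorname{tr}_{\C^2}\big(\sigma_3\,\varphi(h_b)(x,x)\big)=\frac b{2\pi}\varphi(t).
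\]
By Lemma \ref{lem:trace}(ii), $\sea_\varphi$ changes by $b|\Lambda_L|/2\pi+\mathcal O(L)$. Now turn on $V$. Along this path $\varphi(h_b)=0$, so the further change is $\mathcal O(L)$.
\end{proof}

\subsection{The interaction free energy}\label{sec:Phi}

Let $h$ be self-adjoint and $T=1/\beta>0$. The free dynamics has a unique KMS state, the quasi-free state with density $(1+\e^{\beta h})^{-1}$. Let $\Omega$ and $\mathbb L$ be its GNS vector and Liouvillian. For a self-adjoint $W\in\CAR(\h)$ define
\[
\Phi_T(h,W)=-T\log\|\e^{-\beta(\mathbb L+W)/2}\Omega\|^2 .
\]
When $\e^{-\beta|h|}$ is trace class, this is the difference of the usual free energies with and without $W$. We use the following standard facts from Araki's perturbation theory \cite[Section 5.4]{BR}, \cite{DJP}.
\begin{enumerate}[label=(P\arabic*)]
\item $|\Phi_T(h,W)-\Phi_T(h,W')|\leq\|W-W'\|$.
\item $\Phi_T$ is invariant under one-particle unitaries. It is additive under direct sums with even interactions in the two summands.
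\item For self-adjoint trace class $B$ one has $\Phi_T(h+B,W)=\Phi_T(h,W+\dG(B))-\Phi_T(h,\dG(B))$. As $\|\dG(B)\|\leq\|B\|_1$, this differs from $\Phi_T(h,W)$ by at most $2\|B\|_1$.
\item $\e^{-\beta\Phi_T}$ is given by a Dyson series whose $k$-th term is bounded by $(\beta\|W\|)^k/k!$. For \eqref{eq:adm}, Wick's rule expresses each term through the functions $\langle u_j,\e^{-\tau h}(1+\e^{-\beta h})^{-1}u_l\rangle$, $0\leq\tau\leq\beta$.
\end{enumerate}

A change of boundary condition is a singular perturbation of the Dirac sea. The next lemma shows that its effect on $\Phi_T$ is nevertheless a surface term. It uses the familiar device of rotating one copy of a system into another, restricted here to low energies.

\begin{lemma}\label{lem:swap}
Let $h,h'$ be chosen among $h_b$, $h^\pm_{b,L}$. Let $0\leq\chi\leq1$ be smooth and compactly supported inside the regions of both operators. Assume that $|\nabla\chi|\leq2$ and that the support of $\nabla\chi$ is covered by $\ell$ unit discs. Suppose that $\chi g_x=g_x$ for $x\in X$, and that $W'$ is an even self-adjoint interaction built from vectors annihilated by $\chi$. Then for all $k$ and $K\geq1$,
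\[
\big|\Phi_T(h-\mu,W_X+W')-\Phi_T(h-\mu,W')-\Phi_T(h'-\mu,W_X)\big|\leq C_k\big(\ell K^4+|X|K^{-k}\big),
\]
uniformly in $T>0$ and $\mu\in\R$.
\end{lemma}

\begin{proof}
Choose a real $\varphi\in C_0^\infty(\R)$ equal to $1$ near $0$, and put $\kappa=\chi\varphi(h_b/K)\chi$. This operator maps into the domains of both $h$ and $h'$. On the respective domains,
\[
h\kappa-\kappa h'=h'\kappa-\kappa h=[h_b,\chi]\varphi(h_b/K)\chi+\chi\varphi(h_b/K)[h_b,\chi].
\]
By Lemma \ref{lem:trace}(i), the trace norm of the right-hand side is at most $C\ell K^4$. On the direct sum of the two one-particle spaces define the unitary
\[
U=\exp\left(\frac\pi2\begin{pmatrix}0&-\kappa\\ \kappa&0\end{pmatrix}\right).
\]
Duhamel's formula gives $U(h\oplus h')U^*=h\oplus h'+B$ with $\|B\|_1\leq C\ell K^4$.

We have $U(u\oplus0)=\cos(\pi\kappa/2)u\oplus\sin(\pi\kappa/2)u$. Thus $U$ fixes the vectors occurring in $W'$. If $u$ occurs in $W_X$, then
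\[
\|(1-\kappa)u\|\leq\|(1-\varphi(h_b/K))u\|\leq C_kK^{-k}\|h_b^ku\|\leq C_k'K^{-k},
\]
so $U(u\oplus0)=0\oplus u+\mathcal O(K^{-k})$. Hence $U$ leaves $W'$ in the first summand and moves $W_X$ to the second, with a norm error $\mathcal O(|X|K^{-k})$. Now apply (P1)--(P3).
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

The conclusions are inequalities between min-max values in the charge sectors, so they survive norm limits of $W$. We may therefore assume that $W$ is a finite sum \eqref{eq:adm}.

\subsection{Approximation through the inverse}\label{sec:approx}

In general $\Theta$ does not preserve $D(h)$; for instance, $\sigma_3$ exchanges the two boundary conditions. We therefore compress the inverse $R=h^{-1}$, which exists and has norm at most $1/\delta$ by \eqref{eq:accr}.

Choose finite rank projections $\Pi_n\uparrow1$ which commute with $\Theta$, and whose ranges $\h_n$ contain all $u_j$. Put $R_n=\Pi_nR\Pi_n$. For $\phi\in\h_n$,
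\[
\Re\langle\Theta R_n\phi,\phi\rangle=\Re\langle\Theta R\phi,\phi\rangle\geq\delta\|R\phi\|^2\geq\delta\|R_n\phi\|^2 .
\]
Since $R$ is injective, $R_n$ is invertible on $\h_n$. Its inverse $h_n$ is self-adjoint and satisfies \eqref{eq:accr} with the same $\delta$.

We have $R_n\to R$ strongly, and the spectral measures of $R$ do not charge $0$. Therefore
\begin{equation}\label{eq:strong}
f(h_n)\Pi_n\to f(h)\quad\text{strongly}
\end{equation}
for every bounded continuous $f$ on $\{|\lambda|\geq\delta\}$. Moreover, for $\psi\in D(h)$ the vectors $\psi_n=R_nh\psi\in\h_n$ satisfy
\begin{equation}\label{eq:graph}
\psi_n\to\psi,\qquad h_n\psi_n=\Pi_nh\psi\to h\psi .
\end{equation}

\subsection{Passing to the limit}

Let $\omega_n$ be the ground state for $(h_n,W)$ given by Proposition \ref{prop:finite}, extended to a state on $\CAR(\h)$. Along a subsequence, $\omega_n$ converges weak-$*$ to a state $\omega$.

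Let $\mathcal P$ be the algebra of polynomials in fields with test functions in $D(h)$. It is dense and invariant under the free dynamics. Since $W$ is bounded, $\mathcal P$ is a core for the derivation $\LL=[H,\cdot\,]$. By \eqref{eq:graph}, each $O\in\mathcal P$ of charge $q$ is a norm limit of elements $O_n\in\CAR(\h_n)$ of charge $q$, with $[\dG(h_n)+W,O_n]\to\LL O$. Hence $\omega$ is gauge invariant, $\omega(\LL O)=0$, and
\begin{equation}\label{eq:ineq}
\omega(O^*\LL O)\geq\Delta_q\big(\omega(O^*O)-|\omega(O)|^2\big),\qquad\Delta_0=2\delta,\quad\Delta_q=\delta|q|\ \ (q\neq0).
\end{equation}

We next show that $\omega$ is given by a density matrix in the Fock representation of $h$. Using the sea of $h_n$ as a trial state, we see that the free energy operator of $h_n$, that is, the second quantization of $|h_n|$, has expectation at most $2\|W\|$ in $\omega_n$. So the expected number of particles and holes is at most $2\|W\|/\delta$. Let $(v_i)$ and $(w_i)$ be finite orthonormal families in the positive and the negative spectral subspace of $h$. Project them to the corresponding subspaces of $h_n$ and use \eqref{eq:strong}. This gives
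\[
\sum_i\omega\big(a^*(v_i)a(v_i)\big)+\sum_i\omega\big(a(w_i)a^*(w_i)\big)\leq2\|W\|/\delta .
\]
A state with a finite expected number of particles is normal in the Fock representation \cite[Theorem 5.2.14]{BR}. Thus $\omega=\Tr(\rho\,\cdot\,)$.

By invariance, $\rho$ commutes with $H$ and $Q$. We write $\rho=\sum_ip_i|\Psi_i\rangle\langle\Psi_i|$, with $p_i>0$ and orthonormal joint eigenvectors $\Psi_i$. The Fock representation is irreducible. Hence the GNS space of $\omega$ consists of all Hilbert-Schmidt operators which vanish on $\ker\rho$, with cyclic vector $\rho^{1/2}$. Energy and charge act on it by commutators, and $\mathcal P\rho^{1/2}$ is a core for the energy. By \eqref{eq:ineq}, the energy is at least $\Delta_q$ on vectors of charge $q$ orthogonal to $\rho^{1/2}$. Each $|\Psi_i\rangle\langle\Psi_i|$ has zero energy and charge, and so is parallel to $\rho^{1/2}$. Thus $\rho=|\Psi\rangle\langle\Psi|$.

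This proves the theorem with $Q$ replaced by $Q-q_0$, where $q_0\in\Z$ is the charge of $\Psi$. Apply this conclusion to $tW$, $0\leq t\leq1$. The ground state is simple and isolated, so $q_0$ is continuous in $t$. It vanishes at $t=0$, hence also at $t=1$. \qed

\medskip

\noindent\emph{Proof of Corollary \ref{cor:bulk}.} By \eqref{eq:parts}, both operators satisfy \eqref{eq:accr} with $\Theta=\sgn(m)\sigma_3$. Riemann sums show that $W_L$ is admissible. The stated inequality holds in each finite volume ground state. It passes to the limit because $[H_0+W_L,O]$ does not depend on $L$ once $L$ is large. \qed

\section{Proof of Theorem \ref{thm:edge}}\label{sec:edge}

\subsection{Dependence on the chemical potential}

\begin{lemma}\label{lem:mu}
Under the assumptions of Theorem \ref{thm:gap}, suppose that
\[
M:=\|W\|+T\Tr\e^{-(|h|-\delta)/T}<\infty .
\]
\begin{enumerate}
\item The function $\mu\mapsto\Phi_T(h-\mu,W)$ extends holomorphically to $|\Re\mu|<\delta$. On each compact subset it is bounded by $CM$, where $C$ depends only on the subset and on $\delta$.
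\item If $\mu$ is real and $\delta-|\mu|\geq T$, then, with a universal constant $C$,
\[
|\Phi_T(h-\mu,W)-\Phi_T(h,W)|\leq CM\e^{-(\delta-|\mu|)/T}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1) and Vitali's theorem we may take $W$ to be a finite sum. Consider the operators $h_n$ of Section \ref{sec:approx}. The singular values of $R_n$ do not exceed those of $R$, so passing from $h$ to $h_n$ does not increase $M$. By (P4) and \eqref{eq:strong}, we have $\Phi_T(h_n-\mu,W)\to\Phi_T(h-\mu,W)$ for real $\mu$. It thus suffices to treat the case $\dim\h<\infty$.

Let $Z(\mu)=\Tr\e^{-\beta(H-\mu Q)}$. We prove both bounds for $T\log Z$; the lemma follows by subtracting the case $W=0$. If $|\Re\mu|<\delta$, then $h-\mu\in\mathcal U$, and $Z(\mu)\neq0$ by Proposition \ref{prop:LY}. With the product taken over the eigenvalues of $h$,
\[
|Z(\mu)|\leq Z(\Re\mu)\leq\e^{\beta\|W\|}\prod_\lambda\big(1+\e^{-\beta(|\lambda|-\delta)}\big)\leq\e^{\beta M},\qquad Z(0)\geq\e^{-\beta M}.
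\]
The Borel-Carath\'eodory inequality gives (i).

For (ii), write $\beta\mu=x+\iu y$ and $a=\beta\delta\geq1$. The function $v=M-T\log|Z|$ is non-negative and harmonic on $|x|<a$, with $v(0)\leq2M$. It is $2\pi$-periodic in $y$, because $Q$ is integer valued. Its mean over $y$ is affine in $x$, with slope proportional to the winding number of $Z$ over a period. This winding number does not change along $tW$, $0\leq t\leq1$, and it vanishes for $W=0$ by the product formula. So the mean is a constant $v_0$, and $v_0\leq CM$ by Harnack's inequality. We may now write
\[
v=v_0+\sum_{k\neq0}\big(c_k\e^{|k|x}+c_k'\e^{-|k|x}\big)\e^{\iu ky}.
\]
Since $v\geq0$, each bracket has modulus at most $v_0$. Letting $x\to\pm a$ gives $|c_k|+|c_k'|\leq Cv_0\e^{-|k|a}$. Hence $|v-v_0|\leq CM\e^{-(a-|x|)}$ whenever $a-|x|\geq1$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:edge}(i)}

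Let $\tilde h_L=h^{\sgn m}_{b,L}$ be the realization in the disc which satisfies \eqref{eq:accr}. Apply Lemma \ref{lem:swap} with $X=\Lambda_{L-3}$, $W'=0$, $K=L^{\epsilon/4}$ and $k$ large. Together with (P1), it gives
\begin{align}
-|\Lambda_L|\,(P_L-P_L^0)&=\Phi_T(h^+_{b,L}-\mu,W_L+Y_L)\nonumber\\
&=\Phi_T(h_b-\mu,W_L)+\mathcal O(L^{1+\epsilon})\nonumber\\
&=\Phi_T(\tilde h_L-\mu,W_L)+\mathcal O(L^{1+\epsilon}),\label{eq:compare}
\end{align}
uniformly in $T$ and $\mu$. Periodicity of $V$ is not needed here.

To see that the bulk limit exists, tile the plane by squares of a large integer side $\ell$. Keep the squares contained in $\Lambda_{L-3}$, remove from each a margin of width $3$, and drop all terms of $W_L$ which do not lie within one reduced square. This changes the interaction by $\mathcal O(L^2/\ell+L\ell)$ in norm. Now split off the squares one at a time by Lemma \ref{lem:swap}, with $h=h'=h_b$ and $K=\ell^{1/8}$. Each step costs $\mathcal O(\ell^{3/2})$. By magnetic translation invariance, all squares contribute the same number $\Phi^{(\ell)}$. Thus
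\[
|\Lambda_L|^{-1}\Phi_T(h_b-\mu,W_L)=\ell^{-2}\Phi^{(\ell)}+\mathcal O(\ell^{-1/2}+\ell/L),
\]
and the left-hand side converges as $L\to\infty$.

For the pair $(\tilde h_L,W_L)$, Lemma \ref{lem:trace}(i) shows that $M\leq CL^2$, uniformly for $T$ bounded above. Analyticity of $p$ follows from \eqref{eq:compare}, Lemma \ref{lem:mu}(i) and Vitali's theorem.

\subsection{Proof of Theorem \ref{thm:edge}(ii)}

Let $0<T\leq c$. By \eqref{eq:compare} and Lemma \ref{lem:mu}(ii),
\begin{equation}\label{eq:int}
(P_L-P_L^0)(b,T,\mu)-(P_L-P_L^0)(b,T,0)=\mathcal O(L^{\epsilon-1}+\e^{-c/T}).
\end{equation}
For the free pressure and $|\mu'|\leq|\mu|$ we have
\[
|\Lambda_L|\,\partial_\mu P_L^0(b,T,\mu')=\sea_L+\sum_{\lambda_j>0}\frac1{1+\e^{(\lambda_j-\mu')/T}}-\sum_{\lambda_j\leq0}\frac1{1+\e^{(\mu'-\lambda_j)/T}}.
\]
Put $\delta'=|\mu|+c<\delta$. By Lemma \ref{lem:count}, the eigenvalues in $[-\delta',\delta']$ contribute $\mathcal O(L)$ to the sums. Every other term is at most $\e^{-c/T}\e^{-(|\lambda_j|-\delta')/c}$, and by Lemma \ref{lem:trace}(i) these add up to $\mathcal O(L^2\e^{-c/T})$. Inserting the value of $\sea_L$ from Lemma \ref{lem:count}, we find
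\[
\partial_\mu P_L^0(b,T,\mu')=\frac{\nu b}{2\pi}+\mathcal O(L^{-1}+\e^{-c/T}).
\]
Integrating and adding \eqref{eq:int} gives \eqref{eq:streda}. The constants do not depend on $T$, so the bound extends to $T=0$. Subtracting its values at $b_2$ and $b_1$ gives \eqref{eq:BEC}.

\subsection{Proof of Theorem \ref{thm:edge}(iii)}

The number $N/|\Lambda_L|$ is a subgradient at $\mu$ of the convex function $P_L(b,0,\cdot)$. It therefore lies between the difference quotients over $[\mu-\eta,\mu]$ and $[\mu,\mu+\eta]$, where $\eta=(\delta-|\mu|)/2$. By \eqref{eq:streda}, both equal $\nu b/2\pi+\mathcal O(L^{\epsilon-1})$. This proves the first claim.

For the second, fix $L$ and an interval $[b_1,b_2]$. The Fock representation depends on $b$, so we first pass to a fixed one. By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, $h^+_{b,L}$ has an orthonormal basis of eigenvectors which are analytic in $b$, as are their eigenvalues. Use these bases to identify the one-particle spaces, and take as the sea the branches which are non-positive at $b_1$.

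All branches have slope at most $L/2$ in modulus, so only finitely many reach zero on $[b_1,b_2]$. For each $b$, this representation is thus equivalent to the original one, and the two Hamiltonians differ by a scalar. By the definition of $\sea_L$, the operator $N_L$ becomes the new charge plus the constant $\sea_L(b_1)$. The interaction is norm continuous in $b$. The free part changes by at most $L|b-b'|/2$ times the number of particles and holes, which is relatively bounded. Hence $H_L-\mu N_L$ is, up to a scalar, a norm resolvent continuous family with compact resolvent, commuting with the fixed operator $N_L$.

Suppose that for each $b\in[b_1,b_2]$ all ground states have the same particle number. Then this number is locally constant, hence constant. For $\nu=1$, the first claim gives $(b_2-b_1)L^2/2\leq2CL^{1+\epsilon}$, that is, $b_2-b_1\leq4CL^{\epsilon-1}$. \qed

\end{document}
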